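\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathscr{X}_{Q,n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\h}{\overline{h}_\alpha}
\newcommand{\e}{\overline{e}}
\newcommand{\angb}[2]{\langle #1,#2\rangle}
\newcommand{\M}{\mathcal{M}(w_\alpha,i(\chi))}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[Local coefficients and an operator-valued Tate integral]{Local coefficients of covering groups and an operator-valued Tate integral}
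\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Shahidi and Szpruch expressed the determinant of the local coefficients matrix, for an unramified principal series of a Brylinski--Deligne cover and a simple reflection, through the Plancherel measure and a gamma or metaplectic gamma factor. We give a short proof of their formula which starts from the intertwining integral and does not use the scattering matrix. The same argument removes the assumption that the field contains the $2n$-th roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\wt G$ be an $n$-fold Brylinski--Deligne cover of a split connected reductive group over a $p$-adic field $F$, and let $(\sigma,V)$ be a genuine irreducible representation of the covering torus $\wt T$. The Jacquet integral identifies the Whittaker spaces of both principal series $I(\sigma)$ and $I({}^w\sigma)$ with the dual of $V$. The standard intertwining operator therefore induces an endomorphism of this dual, and any matrix of the endomorphism is called a \emph{local coefficients matrix} \cite{Szp1,GSS2}. For $n=1$ it is the inverse of Shahidi's local coefficient.

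Determinants of matrices of this kind were computed for covers of general linear groups by Budden \cite{Bud} and Budden--Goehle \cite{BG}, and for covers of $\SL_2$ by Gao, Shahidi and Szpruch \cite{GSS1}. The first main theorem of the memoir \cite{GSS2}, Theorem 1.1 there, with exact form Theorem 4.17, treats every $\wt G$, every simple root $\alpha$ and every unramified $\sigma=i(\chi)$. Later work studies restriction to the derived group \cite{GSS3} and ramified representations of covers of $\SL_2$ \cite{Szp2}. The purpose of this paper is to give a simpler proof of that theorem of \cite{GSS2}.

\subsection{Outline and main results}
In \S\ref{S:cov} we fix notation. The space $V$ is a sum of lines $V_y$ indexed by a finite quotient $\X$, of order $d$, of the cocharacter lattice $Y$. The twisted reflection $\w_\alpha[-]$ has $a_\alpha$ free orbits and $b_\alpha$ fixed points in $\X$, and each fixed point is either \emph{normal} or \emph{special}. The untwisted reflection induces a permutation $\w_\alpha^{\mathscr P}$ of $\X$. Write $\mu$, $\gamma$ and $\tilde\gamma$ for the Plancherel measure, the gamma factor and the metaplectic gamma factor of $(w_\alpha,i(\chi))$.

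\begin{thm}[Theorem \ref{T:main}]\label{T:intro}
Assume that $F$ contains the $2n$-th roots of unity. If there is no special point, then
$$\det\M=\sgn(\w_\alpha^{\mathscr P})\,(-1)^{a_\alpha}\,\chi(\h(\varpi^{b_\alpha n_\alpha-d}))\,\mu^{-a_\alpha}\gamma^{-b_\alpha}.$$
If there is no normal point, the same holds with $n_\alpha/2$ and $\tilde\gamma$ in place of $n_\alpha$ and $\gamma$.
\end{thm}

The proof has two steps. In \S\ref{S:lcm} we apply the intertwining operator to a function supported on the open cell. This shows that the endomorphism in question is the transpose of Tate's integral, with $\sigma$ in place of a character:
$$\Gamma=\int_{\p^{-1}}\sigma(\h(t))\,\psi(-t)\,\frac{dt}{|t|}\ \in{\rm End}(V).$$
In \S\ref{S:det} we multiply by $P=\sigma(\h(\varpi))$ and sum a geometric series to get
\begin{equation}\label{E:key}
P\Gamma=\g(j)+cP^{j}\qquad\text{on }V_y .
\end{equation}
Here $c$ is a scalar, $\g(j)$ is a Gauss sum, and $j=j(y)$ is an integer for which $P^j$ carries $V_y$ to $V_{\w_\alpha[y]}$. The theorem can be read off from \eqref{E:key}. In particular, its factor $\sgn(\w_\alpha^{\mathscr P})(-1)^{a_\alpha}\chi(\h(\varpi^{-d}))$ is just $\det P^{-1}$.

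The last section is a supplement. It gives the determinant when $F$ is only assumed to contain the $n$-th roots of unity. It also shows that the factors in front of $\mu^{-a_\alpha}$ in Theorem \ref{T:intro} multiply to $1$ whenever $b_\alpha>0$.

\subsection{Several remarks}
The proof in \cite{GSS2} takes as input the scattering matrix of Kazhdan--Patterson \cite{KP} and McNamara \cite{Mc2}. It factors $\M$ as this matrix times a change of basis coming from an isomorphism ${}^{w_\alpha}i(\chi)\simeq i({}^{\w_\alpha}\chi)$. Both factors depend on representatives for $\X$, and this dependence is followed through each block until it cancels. Here we factor out the torus element $P$ instead, and all the linear algebra takes place in $V$. The scattering matrix, the second model $i({}^{\w_\alpha}\chi)$, the representatives and the change of basis are then not needed.

Several ingredients come from earlier work. The calculation in \S\ref{S:lcm} is a basis-free form, in any rank, of the classical one for $\SL_2$ (see \cite{Sha}). For covers of $\SL_2$ it was done entry by entry, with partial Tate integrals, by Goldberg--Szpruch \cite{GoSz} and Szpruch \cite{Szp1}, following Arit\"urk \cite{Ari}. The twisted action goes back to \cite{KP}. Computing the determinant one twisted orbit at a time is the idea of \cite{GSS2}, where the elementary identities \eqref{E:three} also appear. Written in a basis, our Lemma \ref{L:Gamma} corresponds to \cite[Theorem 4.22]{GSS2}, which is deduced there from the scattering matrix.

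From \cite{GSS2} we take only the setting and the definitions. Beyond the standard facts on which those definitions rest, all recalled below, we use one property of pinnings \cite[Proposition 9.3.5]{Spr} and the classical identities for Gauss sums.

\section{Covering groups}\label{S:cov}

\subsection{Notation}
Let $F$ be a finite extension of $\mathbf Q_p$, with ring of integers $O$, maximal ideal $\p=\varpi O$ and residue field of order $q$. Fix a character $\psi$ of $F$ of conductor $O$, and give $O$ volume $1$. We work in the unramified setting, so $p\nmid n$. The field $F$ contains the group $\boldsymbol\mu_n$ of all $n$-th roots of unity, which we embed in $\C^\times$. The Hilbert symbol satisfies $(\varpi,\varpi)_n=(-1,\varpi)_n$, and $u\mapsto(u,\varpi)_n$ is a character of $O^\times/(1+\p)$ of order exactly $n$.

Let $G$ be a split connected reductive group over $F$, with Borel subgroup $B=TU$, cocharacter lattice $Y$ and Chevalley--Steinberg pinning $\{e_\beta\}$. Let $K$ be the corresponding hyperspecial subgroup. Let $\wt G$ be an $n$-fold Brylinski--Deligne cover \cite{BD}, with Weyl-invariant quadratic form $Q$ on $Y$ and associated bilinear form $B_Q$, together with a splitting $K\subset\wt G$. Unipotent subgroups lift canonically to $\wt G$, compatibly with conjugation. We write $\e_\beta$ for the lift of $e_\beta$ and view $U$ inside $\wt G$.

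Fix a simple root $\alpha$ and put
$$\wt w_\alpha(t)=\e_\alpha(t)\e_{-\alpha}(-t^{-1})\e_\alpha(t),\qquad \wt w_\alpha=\wt w_\alpha(1),\qquad \h(t)=\wt w_\alpha(t)\wt w_\alpha^{-1}.$$
For $s,t\in F^\times$ and $y,z\in Y$ one has the standard relations
\begin{equation}\label{E:rel}
\h(s)\h(t)=(s,t)_n^{Q(\alpha^\vee)}\,\h(st),\qquad [y(s),z(t)]=(s,t)_n^{B_Q(y,z)},
\end{equation}
where the bracket is the commutator of any lifts. Set
$$n_\alpha=\frac{n}{\gcd(n,Q(\alpha^\vee))},\qquad \xi(u)=(u,\varpi)_n^{Q(\alpha^\vee)},\qquad \epsilon=\xi(-1).$$
Then $\xi$ is a character of $O^\times/(1+\p)$ of order $n_\alpha$, and $\epsilon=1$ if $\boldsymbol\mu_{2n}\subset F^\times$.

\subsection{Weyl orbits}
Put $Y_{Q,n}=\{y\in Y:B_Q(y,Y)\subset n\Z\}$ and $\X=Y/Y_{Q,n}$. Weyl invariance gives $B_Q(\alpha^\vee,y)=Q(\alpha^\vee)\angb y\alpha$. Hence $\angb{Y_{Q,n}}{\alpha}\subset n_\alpha\Z$, and
\begin{equation}\label{E:order}
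k\alpha^\vee\in Y_{Q,n}\iff k\angb Y\alpha\subset n_\alpha\Z .
\end{equation}
For $y\in\X$ we may thus define an integer $j(y)$ by
$$1\le j(y)\le n_\alpha,\qquad j(y)\equiv1-\angb y\alpha\pmod{n_\alpha}.$$
The reflection $\w_\alpha(y)=y-\angb y\alpha\alpha^\vee$ induces a permutation $\w_\alpha^{\mathscr P}$ of $\X$. The twisted reflection is the involution $\w_\alpha[y]=\w_\alpha(y)+\alpha^\vee$. On $\X$ it satisfies
\begin{equation}\label{E:twist}
\w_\alpha[y]=y+j(y)\alpha^\vee,\qquad j(\w_\alpha[y])\equiv-j(y)\pmod{n_\alpha}.
\end{equation}
Let $a_\alpha$ be the number of its free orbits and $b_\alpha$ the number of its fixed points, so that $d:=|\X|=2a_\alpha+b_\alpha$.

\begin{dfn}
A fixed point $y\in\X$ of $\w_\alpha[-]$ is \emph{normal} if $j(y)=n_\alpha$, and \emph{special} otherwise.
\end{dfn}

This agrees with \cite[Definition 4.7]{GSS2}. There a point is normal if it has a representative fixed modulo the lattice with basis $\{n_\beta\beta^\vee:\beta\text{ simple}\}$, and $k\alpha^\vee$ lies in that lattice exactly when $n_\alpha\mid k$.

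\begin{lm}\label{L:special}
If $y$ is special, then $n_\alpha=2m_\alpha$ with $m_\alpha=j(y)$ odd, $m_\alpha\alpha^\vee\in Y_{Q,n}$, and there is no normal point.
\end{lm}
\begin{proof}
By \eqref{E:twist} we have $j(y)\alpha^\vee\in Y_{Q,n}$ and $n_\alpha\mid 2j(y)$, so $n_\alpha=2j(y)$. Now \eqref{E:order} gives $\angb Y\alpha\subset2\Z$. Hence every value of $j$ is odd, and none equals $n_\alpha$.
\end{proof}

\subsection{Unramified representations of $\wt T$}
Let $\chi$ be an unramified genuine character of the center $Z(\wt T)$. Extend it trivially on $T\cap K$ to the maximal abelian subgroup $\wt A=Z(\wt T)(T\cap K)$, and let $(\sigma,V)$ be the representation $i(\chi)={\rm Ind}_{\wt A}^{\wt T}\chi$. The map $y\mapsto y(\varpi)$ identifies $\X$ with $\wt T/\wt A$. Therefore
$$V=\bigoplus_{y\in\X}V_y ,$$
where $V_0$ is the line of functions supported on $\wt A$, and $V_y$ is its image under any lift of $y(\varpi)$.

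Put $H_k=\sigma(\h(\varpi^k))$ for $k\in\Z$. Then
\begin{equation}\label{E:H}
H_kV_y=V_{y+k\alpha^\vee},\qquad H_kH_{k'}=\epsilon^{kk'}H_{k+k'}.
\end{equation}
If $k\alpha^\vee\in Y_{Q,n}$, then $H_k$ is the scalar $\chi(\h(\varpi^k))$. We write $\chi_\alpha$ for the scalar $H_{n_\alpha}$. As $\epsilon^{n_\alpha}=1$, we have $H_{k+n_\alpha}=\chi_\alpha H_k$.

The $n$-divisible groups $e_{\pm\alpha}(O)$ have only one splitting, so $\h(u)\in T\cap K$ for $u\in O^\times$. Thus $\h(u)$ acts trivially on $V_0$, and by the commutator relation it acts on $V_y$ as $\xi(u)^{\angb y\alpha}$. Also $\h(\varpi^ku)=\xi(u)^k\h(\varpi^k)\h(u)$ by \eqref{E:rel}. Together these give
\begin{equation}\label{E:shell}
\sigma(\h(\varpi^ku))=\xi(u)^{k+1-j(y)}H_k\qquad\text{on }V_y .
\end{equation}
In particular, $\sigma(\h(t))$ depends only on $t(1+\p)$.

\section{Local coefficients matrix and Tate integral}\label{S:lcm}

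\subsection{Local coefficients matrix}
Let $I(\sigma)$ be the normalized induction of $\sigma$ from $\wt B$ to $\wt G$. Let ${}^{w_\alpha}\sigma$ be the representation $t\mapsto\sigma(\wt w_\alpha^{-1}t\wt w_\alpha)$ on the same space $V$. The intertwining operator $T(w_\alpha,\sigma):I(\sigma)\to I({}^{w_\alpha}\sigma)$ is
$$T(w_\alpha,\sigma)f(g)=\int_Ff(\wt w_\alpha^{-1}\e_\alpha(x)g)\,dx .$$
The integral converges absolutely for $|\chi_\alpha|<1$. It is defined in general by meromorphic continuation along the twists $\sigma\otimes\delta_B^{s}$. We assume $\chi_\alpha\ne1$, which avoids its poles.

Let $\psi$ also denote the character of $U$ with $\psi(e_\beta(x))=\psi(x)$ for all simple $\beta$. Let $\wt w_G$ be the product of the $\wt w_\beta$ along any reduced word for the longest Weyl element $\w_G$. The Jacquet integral
$$J_\sigma:I(\sigma)\to V,\qquad J_\sigma(f)=\int_Uf(\wt w_G^{-1}u)\,\psi(u)^{-1}\,du,$$
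converges when $f$ is supported on the open cell, and is defined by analytic continuation otherwise. By Rodier's heredity, $\lambda\mapsto\lambda\circ J_\sigma$ is an isomorphism from the dual of $V$ onto the space of $\psi$-Whittaker functionals on $I(\sigma)$; see \cite{CS}, and \cite{Ban,Mc2} for covers. The same holds for ${}^{w_\alpha}\sigma$, with the same measure on $U$.

\begin{dfn}[\cite{Szp1,GSS2}]
A local coefficients matrix $\M$ is the matrix, in any basis, of the endomorphism
$$\mathcal T(w_\alpha,\sigma)^*:\ \lambda\circ J_\sigma\longmapsto\lambda\circ J_{{}^{w_\alpha}\sigma}\circ T(w_\alpha,\sigma)$$
of the space of $\psi$-Whittaker functionals on $I(\sigma)$.
\end{dfn}

\subsection{The operator $\Gamma$}
Define
$$\Gamma=\int_{\p^{-1}}\sigma(\h(t))\,\psi(-t)\,\frac{dt}{|t|}\ \in{\rm End}(V).$$
The part of this integral over $O$ is a geometric series of ratio $\chi_\alpha$. So it converges for $|\chi_\alpha|<1$ and continues to all $\chi_\alpha\neq1$.

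Fix a compact open subgroup $U_0\subset U$ containing $e_\beta(\p^{-1})$ for all simple $\beta$. For $v\in V$ let $f^\sigma_v\in I(\sigma)$ be the function supported on $\wt B\,\wt w_G^{-1}U_0$ with
$$f_v^\sigma(\wt w_G^{-1}u)=\psi(u)v\qquad(u\in U_0).$$

\begin{prop}\label{P:Tate}
We have $T(w_\alpha,\sigma)f_v^\sigma=f_{\Gamma v}^{{}^{w_\alpha}\sigma}$ for all $v\in V$. Consequently $\mathcal T(w_\alpha,\sigma)^*$ is the transpose of $\Gamma$, and $\det\M=\det\Gamma$.
\end{prop}
\begin{proof}
Both sides of the first identity are meromorphic along the twists of $\sigma$, so we may assume $|\chi_\alpha|<1$. By the definitions of $\wt w_\alpha(t)$ and $\h(t)$,
$$\wt w_\alpha^{-1}\e_\alpha(t^{-1})\wt w_\alpha=\e_{-\alpha}(-t^{-1})=\e_\alpha(-t)\,\h(t)\,\wt w_\alpha\,\e_\alpha(-t).$$
Multiply on the right by $\wt w_\alpha^{-2}$, which commutes with $\e_\alpha(F)$:
$$\wt w_\alpha^{-1}\e_\alpha(t^{-1})\wt w_\alpha^{-1}=\e_\alpha(-t)\,\h(t)\,\wt w_\alpha^{-1}\e_\alpha(-t).$$
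Since $\delta_B^{1/2}(\alpha^\vee(t))=|t|$, the substitution $x=t^{-1}$ gives, for every $f\in I(\sigma)$,
\begin{equation}\label{E:conv}
T(w_\alpha,\sigma)f(\wt w_\alpha^{-1}g)=\int_F\sigma(\h(t))\,f(\wt w_\alpha^{-1}\e_\alpha(-t)g)\,\frac{dt}{|t|}.
\end{equation}

Choose a reduced word for $\w_G$ ending in $\w_\alpha$, and write $\wt w_G=\wt w'\,\wt w_\alpha$ accordingly. Then $\wt w'$ sends $\alpha$ to the simple root $\beta=-\w_G(\alpha)$. A representative built from a reduced word preserves the pinning whenever it sends one simple root to another \cite[Proposition 9.3.5]{Spr}; that is, $\wt w'\e_\alpha(t)\wt w'^{-1}=\e_\beta(t)$. For $u\in U$, take $g=\wt w'^{-1}u$ in \eqref{E:conv} to get
$$T(w_\alpha,\sigma)f_v^\sigma(\wt w_G^{-1}u)=\psi(u)\int_{S(u)}\psi(-t)\,\sigma(\h(t))v\,\frac{dt}{|t|},$$
where $S(u)=\{t\in F:e_\beta(-t)u\in U_0\}$.

The set $S(u)$ is a finite union of cosets of $\p^{-1}$, and $\p^{-1}$ itself is among them exactly when $u\in U_0$. Any other coset $t+\p^{-1}$ lies in $t(1+\p)$. On it $\sigma(\h(t))/|t|$ is constant and $\psi$ has integral zero. The right side is therefore $\psi(u)\Gamma v$ for $u\in U_0$, and $0$ otherwise. This proves the first identity on the open cell, hence everywhere by density.

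Finally, write $\mathcal T(w_\alpha,\sigma)^*(\lambda\circ J_\sigma)=\lambda'\circ J_\sigma$ and evaluate at $f_v^\sigma$. Since $J_\sigma(f_v^\sigma)={\rm vol}(U_0)v$, and likewise for ${}^{w_\alpha}\sigma$, we obtain $\lambda'(v)=\lambda(\Gamma v)$.
\end{proof}

\section{Plancherel measure and gamma factor}\label{S:det}

\subsection{The three factors}
For $j\in\Z$ consider the Gauss sum
$$\g(j)=\int_{O^\times}\xi(u)^{-j}\psi(-u/\varpi)\,du .$$
It depends only on $j$ modulo $n_\alpha$, and classically
\begin{equation}\label{E:gauss}
\g(n_\alpha)=-q^{-1},\qquad \g(j)\g(-j)=\epsilon^jq^{-1}\quad\text{if }n_\alpha\nmid j .
\end{equation}
The Plancherel measure, given by the Gindikin--Karpelevich formula \cite{Mc2}, and the gamma factor are
$$\mu^{-1}=\frac{(1-q^{-1}\chi_\alpha)(1-q^{-1}\chi_\alpha^{-1})}{(1-\chi_\alpha)(1-\chi_\alpha^{-1})},\qquad \gamma^{-1}=\frac{1-q^{-1}\chi_\alpha^{-1}}{1-\chi_\alpha}.$$

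Suppose that special points exist. Then $p$ and $m_\alpha$ are odd, and $\xi^{m_\alpha}$ is the quadratic character of the residue field. The Weil index $\omega=\omega_\psi(\varpi)$ is the normalized quadratic Gauss sum $q^{-1/2}\sum_{a\in O/\p}\psi(a^2/\varpi)$, so
\begin{equation}\label{E:weil}
\g(m_\alpha)=q^{-1/2}\omega^{-1},\qquad\omega^2=\epsilon .
\end{equation}
Put $\nu=\chi(\h(\varpi^{m_\alpha}))\,\omega^{-1}$, so that $\nu^2=\chi_\alpha$ by \eqref{E:H}. The metaplectic gamma factor is
$$\tilde\gamma^{-1}=\gamma^{-1}\cdot\frac{1-q^{-1/2}\nu}{1-q^{-1/2}\nu^{-1}}=\frac{(1+q^{-1/2}\nu^{-1})(1-q^{-1/2}\nu)}{1-\nu^2}.$$

These are the explicit expressions for $\mu(w_\alpha,i(\chi))$, $\gamma(w_\alpha,i(\chi))$ and $\tilde\gamma(w_\alpha,i(\chi))$ in \cite[\S4.4]{GSS2}. With $c=(1-q^{-1})/(1-\chi_\alpha)$, expanding the numerators gives
\begin{equation}\label{E:three}
\mu^{-1}=q^{-1}-c^2\chi_\alpha,\qquad \chi_\alpha\gamma^{-1}=-q^{-1}+c\chi_\alpha,\qquad \nu\tilde\gamma^{-1}=q^{-1/2}+c\nu .
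\end{equation}

\subsection{The determinant}

\begin{lm}\label{L:Gamma}
On $V_y$ one has $\Gamma=\g(j)H_{-1}+cH_{j-1}$, where $j=j(y)$.
\end{lm}
\begin{proof}
Split $\p^{-1}\smallsetminus\{0\}$ into the sets $\varpi^kO^\times$ with $k\ge-1$, and apply \eqref{E:shell}. The term $k=-1$ is $\g(j)H_{-1}$. For $k\ge0$ the character $\psi$ is trivial, so the term is $(1-q^{-1})H_k$ if $k\equiv j-1\pmod{n_\alpha}$ and zero otherwise. These terms add up to $(1-q^{-1})\sum_{i\ge0}\chi_\alpha^iH_{j-1}=cH_{j-1}$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.17]{GSS2}}]\label{T:main}
Assume $\boldsymbol\mu_{2n}\subset F^\times$. Then $\det\M$ equals
$$\sgn(\w_\alpha^{\mathscr P})\,(-1)^{a_\alpha}\,\mu^{-a_\alpha}\cdot
\begin{cases}
\chi(\h(\varpi^{b_\alpha n_\alpha-d}))\,\gamma^{-b_\alpha}&\text{if no point is special},\\
\chi(\h(\varpi^{b_\alpha m_\alpha-d}))\,\tilde\gamma^{-b_\alpha}&\text{if no point is normal}.
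\end{cases}$$
When $b_\alpha=0$, both lines are read as $\sgn(\w_\alpha^{\mathscr P})(-1)^{d/2}\chi(\h(\varpi^{-d}))\mu^{-d/2}$.
\end{thm}
\begin{proof}
Here $\epsilon=1$, so $H_k=P^k$ with $P=H_1$. Lemma \ref{L:Gamma} becomes
$$P\Gamma=\g(j)+cP^j\qquad\text{on }V_y .$$
By \eqref{E:twist} and \eqref{E:H} we have $P^jV_y=V_{\w_\alpha[y]}$. Hence $\det(P\Gamma)$ is a product over the orbits of $\w_\alpha[-]$, and \eqref{E:gauss}--\eqref{E:three} give its factors.
\begin{enumerate}
\item[$\bullet$] On a free orbit the function $j$ takes values $j$ and $n_\alpha-j$ with $0<j<n_\alpha$. The factor is
$$\g(j)\g(-j)-c^2P^{n_\alpha-j}P^{j}=q^{-1}-c^2\chi_\alpha=\mu^{-1}.$$
\item[$\bullet$] At a normal point the factor is $-q^{-1}+c\chi_\alpha=P^{n_\alpha}\gamma^{-1}$.
\item[$\bullet$] At a special point we have $j=m_\alpha$, $P^{m_\alpha}=\omega\nu$ and $\omega=\omega^{-1}$. The factor is $\omega(q^{-1/2}+c\nu)=P^{m_\alpha}\tilde\gamma^{-1}$.
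\end{enumerate}

The operator $P^{-1}$ permutes the lines $V_y$ by $y\mapsto y-\alpha^\vee=\w_\alpha(\w_\alpha[y])$, a permutation of sign $\sgn(\w_\alpha^{\mathscr P})(-1)^{a_\alpha}$. It has $d/\ell$ cycles, where $\ell$ is the order of $\alpha^\vee$ in $\X$, and going round a cycle multiplies by the scalar $P^{-\ell}$. Thus
$$\det P^{-1}=\sgn(\w_\alpha^{\mathscr P})\,(-1)^{a_\alpha}\,\chi(\h(\varpi^{-d})).$$
By Proposition \ref{P:Tate}, $\det\M=\det P^{-1}\cdot\det(P\Gamma)$, which is the stated formula.
\end{proof}

\section{The determinant without $2n$-th roots of unity}\label{S:gen}

It is observed in \cite[Remark 4.24]{GSS2} that a sign can appear if one assumes only $\boldsymbol\mu_n\subset F^\times$. Keeping $\epsilon$ in the preceding proof determines that sign for every $\wt G$. Note that $\angb Y\alpha$ contains $2$, and so equals $\Z$ or $2\Z$.

\begin{thm}\label{T:gen}
Assume only $\boldsymbol\mu_n\subset F^\times$. Then $\det\M$ equals
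\begin{enumerate}
\item[(i)] $\mu^{-a_\alpha}\gamma^{-b_\alpha}$, if $n_\alpha$ is odd;
\item[(ii)] $\epsilon^{d/4}\mu^{-a_\alpha}\gamma^{-b_\alpha}$, if $n_\alpha$ is even and $\angb Y\alpha=\Z$;
\item[(iii)] $\mu^{-a_\alpha}\tilde\gamma^{-b_\alpha}$, if $n_\alpha\equiv2\pmod4$ and $\angb Y\alpha=2\Z$;
\item[(iv)] $(-1)^{2d/n_\alpha}\chi(\h(\varpi^{-d}))\,\mu^{-d/2}$, if $4\mid n_\alpha$ and $\angb Y\alpha=2\Z$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{E:order}, the order $\ell$ of $\alpha^\vee$ in $\X$ is $n_\alpha$ in cases (i) and (ii), where $j$ takes every value in $[1,n_\alpha]$. It is $n_\alpha/2$ in cases (iii) and (iv), where $j$ takes exactly the odd values. Since $1-j$ is a homomorphism to $\Z/n_\alpha\Z$, each value is taken $r=d/\ell$ times. A point $y$ is fixed exactly when $\ell\mid j(y)$. Hence in cases (i)--(iii) the fixed points are those with $j=\ell$, and
$$b_\alpha=r,\qquad 2a_\alpha=r(\ell-1).$$
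In case (iv), $b_\alpha=0$.

By Lemma \ref{L:Gamma} and \eqref{E:H}, $H_{-1}^{-1}\Gamma=\g(j)+c\,\epsilon^jH_j$ on $V_y$. A free orbit now contributes
$$\g(j)\g(-j)-c^2H_{n_\alpha-j}H_j=\epsilon^j\mu^{-1}.$$
A normal point contributes $\chi_\alpha\gamma^{-1}=H_{-\ell}^{-1}\gamma^{-1}$. A special point contributes
$$\omega^{-1}(q^{-1/2}+c\nu)=\epsilon H_\ell\,\tilde\gamma^{-1}=H_{-\ell}^{-1}\tilde\gamma^{-1}.$$
Each of the $r$ cycles of $H_{-1}$ has determinant $(-1)^{\ell-1}H_{-1}^\ell=(-1)^{\ell-1}\epsilon^{\ell(\ell-1)/2}H_{-\ell}$. Let $\epsilon'$ be the product of $\epsilon^j$ over the free orbits. Then $\det\Gamma$ is $\mu^{-a_\alpha}\gamma^{-b_\alpha}$, with $\tilde\gamma$ for $\gamma$ in case (iii), multiplied by
$$\kappa=(-1)^{r(\ell-1)}\,\epsilon^{r\ell(\ell-1)/2}\,\epsilon'\,H_{-\ell}^{\,r-b_\alpha}.$$

In cases (i)--(iii) this is $\kappa=\epsilon^{a_\alpha\ell}\epsilon'$. In (i), $\epsilon=1$. In (ii), $\ell$ is even, and the $d/2$ points with $j$ odd form $d/4$ free orbits, so $\kappa=\epsilon^{d/4}$. In (iii), $\ell$ is odd and $\epsilon'=\epsilon^{a_\alpha}$, so $\kappa=1$. In (iv), $\ell$ is even and $\epsilon'=\epsilon^{d/2}=\epsilon^{r\ell(\ell-1)/2}$, so $\kappa=(-1)^rH_{-d}$.
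\end{proof}

\begin{eg}
For the cover of $\SL_2$ with $Q(\alpha^\vee)=\pm1$ we have $\angb Y\alpha=2\Z$ and $r=1$. Cases (i), (iii) and (iv) give the three formulas of \cite{GSS1}. For covers of $\GL_2$ we have $\angb Y\alpha=\Z$, so only (i) and (ii) occur. The untwisted Kazhdan--Patterson cover has $n_\alpha=n$ and $d=n^2$. Its determinant is therefore $\mu^{-n(n-1)/2}\gamma^{-n}$, multiplied by $(-1,\varpi)_2$ when $n\equiv2\pmod4$. This agrees with \cite[Theorem 10.9]{GSS2}, which is proved there by restriction to $\SL_2$.
\end{eg}

\end{document}
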